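\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{bm}
\def\bra#1{\langle #1|}
\def\ket#1{|#1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Transfer of an unknown polarization state beyond the 50\% limit with a single pair of photons entangled in orbital angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear-optical teleportation through a qubit Bell pair succeeds half of the time, and the established remedies require additional light. We show that a single photon pair is enough to pass this limit if it is entangled in more than two orbital angular momentum (OAM) modes and the sender switches her interferometer once. The unknown polarization of an independent photon is transferred exactly with probability $5/9$ using three modes, and with probability $2/3-1/(3R)$ using any even number $R$ of modes. We prove that $2/3$ is the optimal limit for maximally entangled pairs, whatever feed-forward is used. We also determine the optimal average fidelity without postselection, for every pure pair and every input dimension. For a qubit it tends to $2/3+1/(3\sqrt2)\approx90.2\%$, compared with $8/9$ for fixed interferometers and $5/6$ for a qubit pair.
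\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
Shared entanglement lets two parties move a quantum state between carriers by sending only a classical message \cite{Bennett,Pirandola}. The carriers may use different degrees of freedom, so teleportation can also serve as an interface. Ru \textit{et al.} \cite{Ru} demonstrated such an interface from polarization to orbital angular momentum (OAM), using one OAM-entangled pair. They resolved all four hybrid Bell states and measured a fidelity of $91.8\pm1.3\%$. As in Ref.~\cite{Boschi}, however, the Bell-state measurement (BSM) acts on a single photon. The sender writes a known state on her own member of the pair, and she cannot forward a state that arrives on another photon.

For an independent input photon, the obstacle is the efficiency of the BSM. Linear optics cannot resolve all four Bell states of two photons \cite{Lutkenhaus}, and a fixed analyzer without ancillas succeeds with probability at most $1/2$ \cite{CL}. Preparing the measured basis state in the failed runs gives an average fidelity of $5/6$. Several ways around this limit are known. Ref.~\cite{KLM} reaches $n/(n+1)$ with a $2n$-photon resource state. Refs.~\cite{Grice,Ewert} reach $3/4$ and more with ancillary photons, and teleportation boosted in this way has been realized \cite{DAurelio}. Ref.~\cite{Zaidi} uses squeezing. Hyperentangled analyzers \cite{Kwiat,Laha} add no light, but they need prior entanglement between the two measured photons.

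The many OAM modes of a photon offer a different resource. Closest to our work, Yamazaki and Azuma \cite{YA} project two $d$-dimensional photons onto a Bell state of randomly selected qubit subspaces with probability $1-1/d$. Their gate boosts entanglement swapping when both inputs are high-dimensional, but it gives no gain in the probability of teleporting a given qubit. \"Ust\"un and Gullans \cite{UG} recently bounded qudit fusion in fixed interferometers with the minimal number of ancillas. To our knowledge, $1/2$ and $5/6$ have remained the best values for teleporting an unknown qubit with one photon pair, passive optics and photon counting.

In this work we exceed both values and derive matching upper bounds. Section~\ref{sec:proposal} introduces the model and a measurement that changes its setting after the first detector click. Section~\ref{sec:results} gives its settings and success probability, proves asymptotic optimality for maximally entangled pairs, and determines the optimal fidelity with and without feed-forward. All results are analytical.

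\section{Proposal}
\label{sec:proposal}
Alice receives a photon $c$ in an unknown state $\ket\psi\in\mathbb C^d$. Unless stated otherwise, $d=2$ and the basis is $\ket H,\ket V$. She shares with Bob the pair
\begin{equation}
\ket\Phi_{ab}=\sum_{j=1}^R\sqrt{q_j}\,\ket j_a\ket j_b ,
\end{equation}
where $j$ labels $R\ge2$ OAM modes and $q_j>0$. Bob's reduced state is $\rho=\sum_jq_j\ket j\bra j$, with largest eigenvalue $q_{\max}$. We assume that polarization and OAM can be converted into paths, after which photons $a$ and $c$ are indistinguishable. Every unitary transformation of the modes is then available \cite{Reck}.

Alice may add vacuum modes, but no photons. In each of finitely many rounds she applies a passive interferometer and counts the photons in some modes, with settings that may depend on earlier counts. She then sends her record to Bob, who corrects his photon. Our upper bounds allow him any quantum operation. Our protocols need only a unitary transformation of his modes.

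We use two figures of merit. The success probability $P$ is the probability of a heralded output that equals $\ket\psi$ exactly, for every $\ket\psi$. The fidelity $F$ is averaged over uniformly distributed pure inputs and over \emph{all} records, with no postselection.

Every protocol has a simple normal form. Random choices cannot improve an average, and additional measurements cannot hurt because Bob may ignore them. We may therefore let Alice measure all her modes, one at a time. As long as she finds vacuum, she follows a fixed orthonormal basis $e_1,\dots,e_M$ of modes. If her first nonzero count is one photon in $e_k$, she detects the other photon in an orthonormal basis $\{e_{kl}\}_l$ of the span of $e_{k+1},\dots,e_M$. This second basis may depend on $k$.

For a mode $e$, let $\ket{\alpha(e)}\in\mathbb C^d$ be its projection onto the input modes, and put $\ket{\beta(e)}=\sum_j\sqrt{q_j}\langle e|j\rangle_a\ket j_b$. We abbreviate $\alpha(e_k)$ as $\alpha_k$, and likewise for the other modes. Either photon can cause the first click. Hence the record $(k,l)$ leaves Bob with the unnormalized state $K_{kl}\ket\psi$, where
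\begin{equation}\label{K}
K_{kl}=\ket{\beta_{kl}}\bra{\alpha_k}+\ket{\beta_k}\bra{\alpha_{kl}} .
\end{equation}
This is the familiar rank-two form of a two-photon detection \cite{Calsamiglia,Laha}. Two photons in $e_k$ give the rank-one operator $\sqrt2\ket{\beta_k}\bra{\alpha_k}$. Completeness of the second basis gives
\begin{align}
\sum_l\ket{\alpha_{kl}}\bra{\alpha_{kl}}&=\sum_{h>k}\ket{\alpha_h}\bra{\alpha_h}=:U_k,\notag\\
\sum_l\ket{\beta_{kl}}\bra{\beta_{kl}}&=\sum_{h>k}\ket{\beta_h}\bra{\beta_h}=:E_k,\label{UE}
\end{align}
with $U_0=I$, $E_0=\rho$ and $U_M=E_M=0$.

Let $s_1\ge s_2$ be the two largest singular values of the operator $K$ of a record. Summed over all records, $\sum(s_1^2+s_2^2)=d$. Let $B_i$ be the Kraus operators of Bob's correction. An exact transfer requires $B_iK=c_iI$ for each accepted $i$, so $\sum_i|c_i|^2I\le K^\dagger K$. For a qubit this implies
\begin{equation}\label{P}
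P\le\sum_{k,l}s_2(K_{kl})^2 .
\end{equation}
A record with $s_1=s_2$ achieves its share $s_2^2$ with a unitary correction.

A channel with Kraus operators $A_i$ has average fidelity $(d+\sum_i|\tr A_i|^2)/[d(d+1)]$ \cite{Nielsen}. The singular value decomposition and the triangle inequality give $\sum_i|\tr B_iK|^2\le(s_1+s_2)^2$. Equality holds if Bob maps the left singular vectors onto the right ones. With this optimal correction,
\begin{equation}\label{F}
F=\frac{2+2S/d}{d+1},\qquad S=\sum_{k,l}s_1(K_{kl})\,s_2(K_{kl}).
\end{equation}

We now describe the measurement for $d=2$. A beam derived from the input has \emph{weight} $\|\alpha\|^2$, and a beam derived from photon $a$ has weight $\|\beta\|^2$. Initially $H$ and $V$ have weight $1$ each, and OAM mode $j$ has weight $q_j$. Alice uses the OAM modes in increasing order, and we write $D_j=\sum_{j'>j}q_{j'}$. A round has four steps.
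\begin{itemize}
\item[1.] Alice splits off weight $x$ from one polarization, say $H$, and weight $y$ from an OAM mode $j<R$. The other beams wait in delay lines.
\item[2.] She mixes the two split-off beams on a 50:50 beam splitter and counts photons at its outputs $\pm$. If both are empty, she starts the next round.
\item[3.] If she finds one photon, she switches. The remaining $V$ beam, of weight $m$, and the OAM modes $j+1,\dots,R$ enter a Fourier multiport of size $N=R-j+1$. All other beams are detected directly.
\item[4.] If the second photon leaves the multiport at output $l$, she reports success and Bob corrects his photon.
\end{itemize}
Erasing path information with a Fourier multiport is an idea of Ref.~\cite{KLM}. Changing the setting when a counter clicks is familiar from Dolinar-type receivers \cite{Takeoka}.

By Eq.~(\ref{K}), the $2N$ successful records of the round have
\begin{equation}\label{round}
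K=\frac{\sqrt{xD_j}\,\ket{\chi_l}\bra H\pm\sqrt{ym}\,\ket j\bra V}{\sqrt{2N}},
\end{equation}
where
\begin{equation}
\ket{\chi_l}=\sum_{j'>j}\sqrt{q_{j'}/D_j}\;e^{2\pi\mathrm il(j'-j)/N}\ket{j'}
\end{equation}
is a unit vector orthogonal to $\ket j$. In the first term the input photon caused the first click, and in the second term photon $a$ did. The transfer is exact under the balance condition
\begin{equation}\label{balance}
xD_j=ym .
\end{equation}
The round then contributes $ym$ to $P$. Bob only has to map $\ket{\chi_l}$ and $\pm\ket j$ onto his two target modes, for example the OAM values $+1$ and $-1$. Whether or not it is balanced, the round contributes at least $\sqrt{xm\,yD_j}$ to $S$.

\section{Setup and results}
\label{sec:results}
\textit{Success probability.} Take a maximally entangled pair, $q_j=1/R$. In round $j=1,\dots,R-1$, Alice uses all of OAM mode $j$, so $y=1/R$. She taps $H$ in odd rounds and $V$ in even rounds, with $x=m/(R-j)$, where $m$ is the current weight of the other polarization. Equation~(\ref{balance}) holds, and the round contributes $m/R$.

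For $R=4$ she taps one third of $H$, then one third of $V$, and then the rest of $H$. The result is
\begin{equation}
P=\frac14+\frac16+\frac16=\frac7{12}.
\end{equation}

For general $R$, let $\nu=\lfloor R/2\rfloor$, $w_0=1$ and
\begin{equation}
w_{i+1}=\frac{R-2i-2}{R-2i-1}\,w_i\qquad(0\le i<\nu).
\end{equation}
Suppose both polarizations have weight $w_i$ before round $2i+1$. That round and the next each remove $w_i/(R-2i-1)$, leaving both weights at $w_{i+1}\ge0$. They contribute $w_i/R$ and $w_{i+1}/R$, respectively. For even $R$ there is no round $2\nu$, but then $w_\nu=0$. In all cases, therefore, $RP=2\sum_{i<\nu}w_i-1+w_\nu$. The identity
\begin{equation}
3w_i=(R-2i+1)w_i-(R-2i-1)w_{i+1}
\end{equation}
telescopes to $3\sum_{i<\nu}w_i=R+1-2w_\nu$. Thus
\begin{equation}\label{achieve}
P=\frac23-\frac{1+w_\nu}{3R},
\end{equation}
with $w_\nu=0$ for even $R$ and $w_\nu\le1/2$ for odd $R$.

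Three modes already suffice to pass $1/2$. Take $(q_1,q_2,q_3)=(1/3,4/9,2/9)$. Alice mixes half of $H$ with mode 1, and then all of $V$ with mode 2. Both rounds are balanced, and $P=1/3+2/9=5/9$.

\textit{Optimality of $2/3$.} We next prove that every protocol for a qubit obeys
\begin{equation}\label{upper}
P\le\frac23+\frac83\,q_{\max}.
\end{equation}
Together with Eq.~(\ref{achieve}), this places the optimum $P_R$ for a maximally entangled pair in the range
\begin{equation}\label{limit}
\frac23-\frac1{2R}\le P_R\le\frac23+\frac8{3R},
\end{equation}
so that $P_R\to2/3$.

The proof assigns a value to the modes that have not yet been measured. Define
\begin{equation}
f(U)=\frac{4\det U}{3\tr U},\qquad W_k=f(U_k)\tr E_k,
\end{equation}
with $f(0)=0$. Then $W_0=2/3$ and $W_M=0$. We claim that
\begin{equation}\label{claim}
\sum_ls_2(K_{kl})^2\le W_{k-1}-W_k+\tfrac43q_{\max}\|\alpha_k\|^2 .
\end{equation}
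Since $\sum_k\|\alpha_k\|^2=2$, summing over $k$ and using Eq.~(\ref{P}) gives Eq.~(\ref{upper}).

To prove the claim, fix $k$ and write $U=U_{k-1}$, $D=\tr E_k$, $x=\|\alpha_k\|^2$ and $y=\|\beta_k\|^2$. If $\det U=0$, then $\alpha_k$ and all $\alpha_{kl}$ are parallel. In that case every $s_2$ vanishes, as do $W_{k-1}$ and $W_k$, and the claim holds. Otherwise choose an orthonormal basis in which $\ket{\alpha_k}=\sqrt x\ket0$, and write
\begin{equation}
U=T\begin{pmatrix}n&g\\ g^*&1-n\end{pmatrix},\quad \delta=n(1-n)-|g|^2>0 .
\end{equation}
Put $r=\frac43(1-n-\delta)=\frac43[(1-n)^2+|g|^2]>0$. Since $U_k=U-x\ket0\bra0$, direct substitution gives $f(U)-f(U_k)=rxT/(T-x)\ge rx$. Hence
\begin{equation}\label{drop}
W_{k-1}-W_k\ge yf(U)+rxD .
\end{equation}

If $y=0$, every $K_{kl}$ has rank at most one and the claim follows. Otherwise let $\eta=\beta_k/\sqrt y$, and decompose $\beta_{kl}=\kappa_l\eta+\gamma_l$ with $\gamma_l\perp\eta$. Equation~(\ref{UE}) and $E_k\le\rho$ give
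\begin{equation}\label{sums}
\sum_l\|\gamma_l\|^2\le D,\qquad\sum_l|\kappa_l|^2\le q_{\max}.
\end{equation}
Subtracting $\ket{\gamma_l}\bra{\alpha_k}$ from $K_{kl}$ leaves an operator of rank at most one. Therefore
\begin{equation}\label{first}
s_2(K_{kl})^2\le x\|\gamma_l\|^2 .
\end{equation}
By Eqs.~(\ref{drop}) and (\ref{sums}), this proves the claim when $r\ge1$.

For $r<1$ we introduce the test vector
\begin{equation}
\ket\phi=\sqrt{1-r}\,\Big(\ket1-\frac gn\ket0\Big),\qquad t=\langle0|\phi\rangle ,
\end{equation}
and the positive number
\begin{equation}
\theta=\frac{3(1-r)}{4n}=1-\frac{1-4\delta}{4n}.
\end{equation}
Because $1-4\delta=(2n-1)^2+4|g|^2$, we have $1-\theta\ge|g|^2/n$. Using $1-r=(4n+4\delta-1)/3$ and $n^2+|g|^2=n-\delta$, we obtain
\begin{align}
1-\|\phi\|^2&=r-|t|^2=\frac{|g|^2+4\delta^2}{3n^2}\ge0,\label{id1}\\
\bra\phi U\ket\phi&=\frac{(1-r)T\delta}{n}=\theta f(U),\label{id2}\\
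|t|^2&=\frac{4\theta|g|^2}{3n}\le\frac43(1-\theta).\label{id3}
\end{align}
Now add the inequality $\|\phi\|^2s_2^2\le\|K_{kl}\phi\|^2$ to Eq.~(\ref{first}) multiplied by the nonnegative number (\ref{id1}). Since
\begin{equation}
K_{kl}\phi=\sqrt x\,t\gamma_l+\big(\sqrt x\,t\kappa_l+\sqrt y\,\langle\alpha_{kl}|\phi\rangle\big)\eta ,
\end{equation}
the result is
\begin{align}
s_2^2&\le rx\|\gamma_l\|^2+\big|\sqrt x\,t\kappa_l+\sqrt y\,\langle\alpha_{kl}|\phi\rangle\big|^2\notag\\
&\le rx\|\gamma_l\|^2+\frac43x|\kappa_l|^2+\frac y\theta|\langle\alpha_{kl}|\phi\rangle|^2 .\label{second}
\end{align}
The last step uses $|z+z'|^2\le|z|^2/(1-\theta)+|z'|^2/\theta$ and Eq.~(\ref{id3}). It also holds for $\theta=1$, where $t=0$. We sum over $l$ with Eqs.~(\ref{UE}), (\ref{sums}) and (\ref{id2}), noting that $U_k\le U$. The sum is at most $rxD+\frac43xq_{\max}+yf(U)$. Equation~(\ref{drop}) then proves the claim.

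\textit{Optimal fidelity.} When no run may be discarded, the optimum can be found for every pure pair and every $d\ge2$. It is
\begin{equation}\label{Fopt}
F_{\max}=\frac{2+\sqrt{(1-1/d)(1-\tr\rho^2)}}{d+1}.
\end{equation}

For the upper bound, write $\|u\wedge v\|^2=\|u\|^2\|v\|^2-|\langle u|v\rangle|^2$. The operator (\ref{K}) factors through $\mathbb C^2$, so the product of its two singular values is
\begin{equation}\label{wedge}
s_1s_2=\|\alpha_k\wedge\alpha_{kl}\|\,\|\beta_k\wedge\beta_{kl}\| .
\end{equation}
By Eq.~(\ref{UE}), $\sum_l\|\alpha_k\wedge\alpha_{kl}\|^2$ does not depend on the basis that Alice selects after the first click. The same is true for $\beta$. Consequently,
\begin{align}
\sum_{k,l}\|\alpha_k\wedge\alpha_{kl}\|^2&=\sum_{k<h}\|\alpha_k\wedge\alpha_h\|^2=\frac{d(d-1)}2=:A,\notag\\
\sum_{k,l}\|\beta_k\wedge\beta_{kl}\|^2&=\sum_{k<h}\|\beta_k\wedge\beta_h\|^2=\frac{1-\tr\rho^2}2=:B .
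\end{align}
The Cauchy--Schwarz inequality gives $S\le\sqrt{AB}$, and Eq.~(\ref{F}) turns this into the value (\ref{Fopt}).

To attain it, we first extend step 3 to $d>2$. Suppose the input modes other than the tapped one have weights $u_i$, with sum $m$. Alice gives each such mode its own multiport, and sends a fraction $u_i/m$ of every OAM mode $j'>j$ to multiport $i$. Equation~(\ref{round}) then applies with $m\to u_i$ and $D_j\to D_ju_i/m$. Summed over $i$, the contribution to $S$ is again $\sqrt{xm\,yD_j}$.

Next, partition $[0,1]$ in two ways. The first partition has consecutive intervals of length $(d-i)/A$ for $i=1,\dots,d-1$. The second has consecutive intervals of length $q_jD_j/B$ for $j=1,\dots,R-1$. Each cell of their common refinement, taken from left to right, defines a round. If a cell of length $\lambda$ lies in intervals $i$ and $j$, Alice taps input mode $i$ and OAM mode $j$ with
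\begin{equation}
x=\frac{\lambda A}{d-i},\qquad y=\frac{\lambda B}{D_j}.
\end{equation}
These choices use exactly weight $1$ of input mode $i$ and weight $q_j$ of OAM mode $j$ in total. During the round, the input modes below $i$ are exhausted and those above $i$ are untouched, so $m=d-i$. The round contributes $\lambda\sqrt{AB}$, and all rounds together give $S\ge\sqrt{AB}$. This proves Eq.~(\ref{Fopt}).

For a qubit, Eq.~(\ref{Fopt}) reads $F_{\max}=2/3+C/6$, where $C=\sqrt{2(1-\tr\rho^2)}$ is the I-concurrence of the pair \cite{Rungta}. For maximally entangled pairs it increases from $5/6$ at $R=2$ to $2/3+1/(3\sqrt2)$. Since $s_2^2\le s_1s_2$, we also obtain a bound that holds for every pure pair,
\begin{equation}\label{universal}
P\le\sqrt{(1-\tr\rho^2)/2}<1/\sqrt2 .
\end{equation}
In particular $P\le1/2$ for $R=2$, so the three-mode example uses the smallest possible dimension. TABLE~\ref{tab} collects some values.

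\begin{table}[t]
\caption{\label{tab}Ideal transfer of an unknown qubit through one maximally entangled pair of dimension $R$. The rows follow from Eq.~(\ref{achieve}), Eqs.~(\ref{upper}) and (\ref{universal}), and Eq.~(\ref{Fopt}).}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$R$&2&4&6&$\infty$\\
\hline
Achieved $P$&$1/2$&$7/12$&$11/18$&$2/3$\\
Upper bound on $P$&$1/2$&0.613&0.646&$2/3$\\
Optimal $F$&0.833&0.871&0.882&0.902\\
\end{tabular}
\end{ruledtabular}
\end{table}

\textit{Fixed interferometers.} Finally, we show that the switch is needed. For a qubit and a fixed interferometer, the records of rank two are unordered pairs $\{k,h\}$, with $K=\ket{\beta_h}\bra{\alpha_k}+\ket{\beta_k}\bra{\alpha_h}$. Applying $K$ to a unit vector $\xi_k\perp\alpha_k$ gives $s_2^2\le\|\beta_k\|^2|\langle\alpha_h|\xi_k\rangle|^2$. Summed over ordered pairs, the right side is at most $1$, and each record is counted twice. Hence $P\le1/2$ for every $R$. This is the two-photon case of the counting argument in Ref.~\cite{UG}.

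For the fidelity, let $\bm v_k$ be the Bloch vector of $\alpha_k$, and put $\mu_k=\|\alpha_k\|\|\beta_k\|$. Then $\sum_k\mu_k\le\sqrt2$, and Eq.~(\ref{wedge}) gives
\begin{equation}
S\le\frac14\sum_{k,h}\mu_k\mu_h|\bm v_k-\bm v_h|\le\frac13\Big(\sum_k\mu_k\Big)^2\le\frac23 .
\end{equation}
The middle step is the known fact that the mean distance between two independent draws from any distribution on the unit sphere is at most $4/3$, the value for the uniform distribution \cite{Bjorck}. Thus $F\le8/9$.

This bound is tight. Choose $R$ Bloch vectors with $\sum_k\bm v_k=0$, and split the input into $R$ beams with $\alpha=\sqrt{2/R}\,\ket{\bm v_k}$. The splitting is possible because the operators $\ket\alpha\bra\alpha$ sum to $I$. Mix beam $k$ with mode $k$ of a maximally entangled pair on a 50:50 beam splitter. Equation~(\ref{wedge}) gives $S=\sum_{k,h}|\bm v_k-\bm v_h|/(2R^2)$, which tends to $2/3$ as the vectors become uniformly distributed. An equilateral triangle and a regular tetrahedron attain Eq.~(\ref{Fopt}) for $R=3$ and $R=4$, respectively.

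\section{Conclusion and discussion}
\label{sec:conclusion}
We have shown that one OAM-entangled pair can transfer the unknown polarization of an independent photon exactly, with a probability above one half. The probability approaches $2/3$, which is the optimal limit for maximally entangled pairs. Reaching that value with the scheme of Ref.~\cite{KLM} takes a four-photon resource state. We have also found the optimal fidelity without postselection, Eq.~(\ref{Fopt}). There is no conflict with the bound of Ref.~\cite{CL}, because Alice's measurement is adaptive and acts on a qubit and an $R$-level system.

The exact scheme tolerates inefficient detectors and does not need photon-number resolution. An accepted run shows two clicks in different detectors, which accounts for both of Alice's photons. In the absence of dark counts, a uniform detection efficiency $\varepsilon$ multiplies $P$ by $\varepsilon^2$ and leaves the accepted state unchanged. The practical cost lies in the delay lines and the switch, whose imperfections we have not modeled. Our ideal values also cannot be compared directly with the measured fidelity of Ref.~\cite{Ru}, which refers to known states and coincidence events.

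Two questions remain open. We have not determined the optimal $P$ at a fixed $R\ge3$. We have also not excluded a small gain from pairs with a large Schmidt coefficient: the supremum of $P$ over all pure pairs lies between $2/3$ and $1/\sqrt2$.

\end{document}
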